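\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\dz}{\partial_z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the classification of holomorphic Krein
representations of the Heisenberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
A short proof is given of the theorem of Mnatsakanova, Morchio, Strocchi
and Vernov which classifies the regular Krein representations of the
Heisenberg algebra on spaces of entire functions. It rests on the fact
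that an eigenvector of $a^*a$ with vanishing square generates a null
subrepresentation. This fact, the uniqueness of Fourier coefficients and
an elementary normal form replace the analysis of $SL(2,\CC)$ orbits, of
eigenfunction expansions and of modules of parabolic cylinder functions.
The converse part of the theorem tacitly identifies Fourier coefficients
computed in two different topologies. We state this identification as a
condition, and show by an example that the theorem is false without it.
\end{abstract}

\vspace{3mm}\noindent Keywords: Canonical commutation relations,
Indefinite inner products, Entire functions

\vspace{1mm}\noindent MSC: 46C20, \, 81R05, \, 30H05

\section{Introduction}

The realization of the canonical commutation relations by the operators
$z$ and $\dz$ on entire functions goes back to Fock, Bargmann and Segal
(see \cite{Ba}). If positivity of the inner product is given up, as in
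the covariant quantization of gauge fields, the Fock representation is no
longer the only one in which $N=a^*a$ has eigenvectors. There are also
the anti-Fock representation and a family with two sided spectrum
\cite{MMSV98} (see also \cite{AMV}). The corresponding classification on
spaces of entire functions is the main result, Theorem 1, of \cite{MMSV}.
The purpose of this note is to reach it by a shorter route. The separate
result of \cite{MMSV} on several degrees of freedom is not considered.

The proof in \cite{MMSV}, the only one known to us, determines the
implementable subgroup of $SL(2,\CC)$ and its adjoint orbits, establishes
convergent eigenfunction expansions, and describes the modules spanned by
parabolic cylinder functions, the reducible ones included. Inner products
are then constructed family by family. Separate arguments give the
reality of the spectrum, the definiteness of a multiplicity matrix and
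the exclusion of the non split modules.

Our proof consists of the following steps: {\em i)} up to a Gaussian
multiplier and a dilation, a realization of $a,a^*$ by $z,\dz$ is
determined by the ratio of two of its coefficients; {\em ii)} a single
formula, eq.(\ref{gram}), gives all the inner products, their uniqueness
and the equivalences between them; {\em iii)} by the same formula, in the
absence of null subrepresentations no eigenvector of $N$ has vanishing
square, which yields reality, definiteness and complete reducibility at
once; {\em iv)} a representation is recovered from its eigenvectors
because a periodic function and its Fourier coefficients have the same
closed span. No convergence of eigenfunction series is needed, and
parabolic cylinder functions only serve to name a basis.

The averaging over the gauge group and the use of null subrepresentations
are ideas of \cite{MMSV}. Eq.(\ref{gram}) is the usual ladder operator
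computation. The modules involved are classical \cite{M}, and their
invariant forms belong to the general algebraic theory of \cite{H}. No
result of these works is used in the proofs.

One point of the statement needs care. The Fourier coefficients of a
gauge orbit can be computed as entire functions or as vectors of the
Krein completion, and in \cite{MMSV} the two are treated as the same
object. Definition 2 below is exactly the condition for this to make
sense. It does not follow from the hypotheses printed in \cite{MMSV}, and
if it is omitted the converse part of the theorem is false (Sect.~4). We
prove the theorem with this convention made explicit, and with no other
restriction.

\section{Realizations by holomorphic operators}

Let $\cF$ be the space of entire functions with the topology $\tau$ of
locally uniform convergence, $\cA$ the algebra generated by $z$ and
$\dz$, and $\cA_H$ the * algebra generated by $a$, with $[a,a^*]=1$. A
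{\bf realization} is an isomorphism $\sigma:\cA_H\to\cA$ of the form
\[
\sigma(a)=p\,\dz+q\,z,\qquad \sigma(a^*)=r\,\dz+t\,z,\qquad pt-qr=1 .
\]
With $a_\pm=(z\mp\dz)/\sqrt2$ and $\gamma>0$, the standard realizations
send $(a,a^*)$ to
\[
\begin{array}{ll}
\sigma_B^+:\ (\dz,\ z), &\qquad
\sigma^{\gamma,+}:\ (\gamma\,a_-,\ \gamma^{-1}a_+),\\[1mm]
\sigma_B^-:\ (z,\ -\dz), &\qquad
\sigma^{\gamma,-}:\ (\gamma^{-1}a_+,\ -\gamma\,a_-).
\end{array}
\]
The {\bf gauge transformations} are the * automorphisms $a\to e^{-is}a$,
$a^*\to e^{is}a^*$. We denote by $\cS$ the group of the
$\tau$-homeomorphisms
\[
(S(\alpha,\beta)f)(z)=e^{\beta z^2/2}f(\alpha z),\qquad
\alpha,\beta\in\CC,\quad\alpha\neq0,
\]
and put $S(i)=S(i,0)$. For $S=S(\alpha,\beta)$ one has
\begin{equation}\label{conj}
SzS^{-1}=\alpha z,\qquad S\dz S^{-1}=\alpha^{-1}(\dz-\beta z),
\end{equation}
so that $\cS$ acts on realizations by conjugation.

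\begin{Proposition}
Up to a gauge transformation, every realization is $\cS$-conjugate to
$\sigma_B^+$, to $\sigma_B^-$ or to some $\sigma^{\gamma,+}$.
\end{Proposition}

\Pf By eq.(\ref{conj}), $S(\alpha,0)$ divides $(p,r)$ by $\alpha$, while
$S(1,\beta)$ fixes $(p,r)$ and subtracts $\beta(p,r)$ from $(q,t)$. Any
two solutions $(q,t)$ of $pt-qr=1$ differ by a multiple of $(p,r)$. Hence
realizations with the same ratio $p/r$ are conjugate. For the three
realizations listed the ratio is $\infty$, $0$ and $-\gamma^2$, and gauge
transformations change its phase at will.\eop

\section{Representations spanned by eigenvectors}

From now on $a$, $a^*$ and $N=a^*a$ also denote the operators of a given
representation. A hermitean form, antilinear in the first variable, is
{\bf invariant} if $\la af,g\ra=\la f,a^*g\ra$. A {\bf null
subrepresentation} is a non zero subspace, stable under $a$ and $a^*$, on
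which the form vanishes identically.

If $Nv=\lambda v$, put $v_n=a^{*n}v$ and $v_{-n}=a^nv$ for $n\geq0$. The
commutation relation gives $Nv_{\pm n}=(\lambda\pm n)v_{\pm n}$ and
\begin{equation}\label{ladder}
a\,v_{n+1}=(\lambda+n+1)\,v_n,\qquad a^*v_{-n-1}=(\lambda-n)\,v_{-n}
\qquad(n\geq0).
\end{equation}
Thus the $v_n$, $n\in\ZZ$, span $\cA_Hv$, and for $n\ge0$
\begin{equation}\label{back}
a^nv_n=c_n v,\qquad a^{*n}v_{-n}=c_{-n}v,
\end{equation}
where $c_0=1$, $c_n=(\lambda+1)\cdots(\lambda+n)$ and
$c_{-n}=\lambda(\lambda-1)\cdots(\lambda-n+1)$. If also $Nu=\lambda u$,
every invariant form satisfies
\begin{equation}\label{gram}
\la u_m,v_n\ra=\delta_{mn}\,c_n\,\la u,v\ra,\qquad m,n\in\ZZ .
\end{equation}
Indeed, $(\bar\lambda+m-\lambda-n)\la u_m,v_n\ra=0$ by the symmetry of
$N$. So both sides vanish unless $\lambda$ is real and $m=n$, and in that
case eq.(\ref{back}) applies.

An eigenvector $v$ of $N$ with eigenvalue $\lambda\in[-1,0]$ will be
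called {\bf primitive of weight} $\lambda$, provided that $av=0$ if
$\lambda=0$, and $a^*v=0$ if $\lambda=-1$. By eq.(\ref{back}), one then
has $v_n\neq0$ exactly when $c_n\neq0$: for $n\geq0$ if $\lambda=0$ (Fock
case), for $n\leq0$ if $\lambda=-1$ (anti-Fock case), and for all $n$
otherwise.

\begin{Proposition}
A primitive vector $v$ of weight $\lambda$ generates an irreducible
representation $L_\lambda$, which has a unique invariant form with
$\la v,v\ra=1$. This form is non degenerate, and every invariant form is
a real multiple of it. Up to isometric equivalence, $L_\lambda$ depends
only on $\lambda$.
\end{Proposition}

\Pf The non zero $v_n$ are a basis of eigenvectors with distinct
eigenvalues. A non zero invariant subspace contains one of them, and then
contains $v$ by eq.(\ref{back}). Uniqueness follows from eq.(\ref{gram}).
For existence put $\la v_m,v_n\ra=\delta_{mn}c_n$. Invariance amounts to
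$\la a^*v_n,v_{n+1}\ra=\la v_n,av_{n+1}\ra$, which by eq.(\ref{ladder})
reads $c_{n+1}=(\lambda+n+1)c_n$ for $n\geq0$ and
$(\lambda+n+1)c_{n+1}=c_n$ for $n<0$; both hold by definition. In the
basis $v_n$, the operators and the form depend only on $\lambda$.\eop

More generally, let $X$ be a space whose non zero vectors are primitive
of weight $\lambda$. By eq.(\ref{back}), $u\mapsto u_n$ is injective on
$X$ when $c_n\neq0$, so that $v_n\otimes u\mapsto u_n$ identifies
$L_\lambda\otimes X$ with $\cA_HX$. By eq.(\ref{gram}), an invariant form
on this space is the product of the form of $L_\lambda$ with its own
restriction to $X$.

\begin{Proposition}
Let $E$ be a representation spanned by eigenvectors of $N$, with an
invariant form and no null subrepresentation. Then the eigenvalues are
real, the form is definite on each eigenspace $E_\lambda$, and $E$ is the
orthogonal sum
\[
E=\bigoplus_{\lambda\in[-1,0]}L_\lambda\otimes E_\lambda ,
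\]
the non zero vectors of these $E_\lambda$ being primitive.
\end{Proposition}

\Pf If an eigenvector $v$ had $\la v,v\ra=0$, then $\cA_Hv$ would be null
by eq.(\ref{gram}). So {\em no eigenvector has vanishing square}. It
follows that the eigenvalues are real and that the form is definite on
each $E_\lambda$. For $v\in E_\lambda$, the vectors $av$ and $a^*v$ are
eigenvectors or zero, and their squares are $\lambda\la v,v\ra$ and
$(\lambda+1)\la v,v\ra$. Hence $av=0$ if $\lambda=0$, and $a^*v=0$ if
$\lambda=-1$.

Finally, $v=\lambda^{-1}a^*(av)$ if $\lambda>0$, and
$v=(\lambda+1)^{-1}a(a^*v)$ if $\lambda<-1$. By induction, the
$E_\lambda$ with $\lambda\in[-1,0]$ generate $E$. The summands are
independent and orthogonal, because $N$ has disjoint spectra on
them.\eop

It remains to list the primitive vectors in $\cF$. For $\sigma_B^+$ and
$\sigma_B^-$, $N$ is $z\dz$ and $-z\dz-1$ respectively, and its
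eigenfunctions are monomials. The primitive vectors are the non zero
constants, of weight $0$ and $-1$ respectively. They generate the space
$V_B$ of polynomials.

For $\sigma^{\gamma,+}$ one has $N=a_+a_-=\frac12(z^2-\dz^2-1)$. Let
$F_\lambda(z)=D_\lambda(\sqrt2\,z)$, with $D_\lambda$ the parabolic
cylinder function. We use the classical fact that $F_\lambda(z)$ and
$F_{-1-\lambda}(iz)$ are a basis of the solutions of Weber's equation
$a_+a_-f=\lambda f$, and that $F_0=e^{-z^2/2}$ \cite[Sect.~16.5]{WW}. For
$\theta\in(-1,0]$ put
\[
\theta'=-1-\theta\ \ \mbox{if }\theta\neq0,\qquad
\theta'=0\ \ \mbox{if }\theta=0,\qquad G_\theta=S(i)F_{\theta'} .
\]
The primitive vectors of weight $\theta\neq0$ are the non zero
combinations of $F_\theta$ and $G_\theta$. Those of weight $0$ and $-1$
solve the first order equations $a_-f=0$ and $a_+f=0$, and are multiples
of $F_0$ and of $G_0=e^{z^2/2}$ respectively. We define
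\begin{equation}\label{W}
V_\theta=\cA F_\theta,\qquad
W_\theta=\cA F_\theta\oplus\cA G_\theta=V_\theta\oplus S(i)V_{\theta'} .
\end{equation}

For $\sigma^{\gamma,-}$ one has $N=-a_+a_--1$, and $F_\theta$ is
primitive of weight $-1-\theta$. Since $S(i)a_\pm S(i)^{-1}=ia_\mp$, the
second summand of $W_\theta$, with the realization $\sigma^{\gamma,+}$,
is the $S(i)$ transform of $(V_{\theta'},\sigma^{1/\gamma,-})$ up to a
gauge transformation. (In Theorem 1 of \cite{MMSV} this summand is
printed with the index $\theta$; the eigenfunctions listed there in
Proposition 4 require $\theta'$.)

\section{Krein representations on entire functions}

A {\bf Hilbert-Krein topology} $\kappa$ for a hermitean form on $V$ is
given by a positive scalar product $(\,,\,)$ such that, on the Hilbert
completion $\cK$ of $V$, one has $\la f,g\ra=(f,\eta g)$ with $\eta$ a
selfadjoint involution \cite{Bo}. If the form is invariant, $a$ and $a^*$
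have densely defined adjoints. They therefore have closures $\bar a$,
$\bar a^*$, and $\la\bar ax,y\ra=\la x,\bar a^*y\ra$ on the domains of
the closures. {\bf Krein equivalence} means equivalence by a linear
bijection which preserves the forms.

\begin{Definition}
A {\bf holomorphic Krein representation} consists of a realization
$\sigma$, a non zero $\cA$-stable space $V\subset\cF$, and an invariant
form on $V$ with a Hilbert-Krein topology $\kappa$. It is {\bf regular}
if

\noindent i) there are a $2\pi$-periodic group $U(s)$ of linear operators
on $V$ and $\mu\in\CC$ such that, for $f\in V$,
\[
aU(s)=e^{is}U(s)a,\quad a^*U(s)=e^{-is}U(s)a^*,\quad
\frac{d}{ds}U(s)f=i(N+\mu)U(s)f,
\]
the derivative being taken in the topology $\tau$;

\noindent ii) $\bar a$ and $\bar a^*$ have no null subrepresentation in
their common domain.
\end{Definition}

Suppose that each orbit $s\mapsto U(s)f$, $f\in V$, is weakly continuous
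in $\cK$, and hence bounded. Then the integral
\begin{equation}\label{four}
\frac1{2\pi}\int_0^{2\pi}e^{-iks}\,U(s)f\,ds,\qquad k\in\ZZ,
\end{equation}
exists in the topology $\tau$, with value $P_kf\in\cF$, and weakly in
$\cK$, with value $\hat P_kf\in\cK$. In general neither value lies in
$V$. In \cite{MMSV} they are identified, and this is how $\kappa$ is
carried over to spaces of eigenfunctions. The identification is a well
defined linear bijection precisely under the following condition.

\begin{Definition}
The topologies $\tau$ and $\kappa$ are {\bf compatible} if, for all
$f\in V$ and $k\in\ZZ$, $P_kf=0$ is equivalent to $\hat P_kf=0$.
\end{Definition}

\begin{Theorem}
a) Let $(V,\sigma)$ be $(V_B,\sigma_B^\pm)$ or
$(V_\theta,\sigma^{\gamma,\pm})$, with $\theta\in(-1,0]$, $\gamma>0$.
Then $V$ is irreducible and has a non degenerate invariant form, unique
up to a real factor. For a suitable Hilbert-Krein topology, compatible
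with $\tau$, it is a regular holomorphic Krein representation, and $U(s)$
is a weakly continuous group of isometries of the form.

With the forms normalized as in Proposition 2, representations which
differ only in $\gamma$ are Krein equivalent, and $(V_B,\sigma_B^\pm)$ is
Krein equivalent to $(V_0,\sigma^{1,\pm})$. For $S\in\cS$, the pair
$(SV,S\sigma S^{-1})$, with $\la Sf,Sg\ra=\la f,g\ra$, has the same
properties.

b) Conversely, let $(V,\sigma)$ be a regular holomorphic Krein
representation, with $U(s)$ weakly continuous and $\kappa$ compatible
with $\tau$. Then there is $S\in\cS$ such that, up to a gauge
transformation, $S^{-1}\sigma S$ is $\sigma_B^\pm$ or
$\sigma^{\gamma,+}$, and $V$ is contained in a Krein completion of $SV_B$
or of some $SW_\theta$, $\theta\in(-1,0]$, respectively. This completion
induces $\kappa$ on $V$, and its closed operators extend $a$ and $a^*$.
The form is that of part a) on each irreducible summand, with a suitable
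real normalization, modified in the case of $W_\theta$ by a positive
$2\times2$ matrix in the commutant.
\end{Theorem}

\Pf a) Each of these spaces is generated by a primitive vector $v$,
namely $1$ or $F_\theta$. Its weight $\lambda$ does not depend on
$\gamma$, and is the same for $(V_B,\sigma_B^\pm)$ and
$(V_0,\sigma^{1,\pm})$. Proposition 2 therefore gives irreducibility, the
form and the equivalences. The isometries $U(s)v_n=e^{ins}v_n$ satisfy
condition i), with $\mu=-\lambda$. Their orbits are trigonometric
polynomials, so that weak continuity and compatibility hold for any
$\kappa$. Since the elements of $\cS$ are $\tau$-homeomorphisms, they
transport the whole structure.

Only the choice of a topology satisfying ii) is left. If $\lambda=0$, the
form is positive and we take its own norm. Otherwise, write vectors as
$x=\sum x_n|c_n|^{-1/2}v_n$, so that
$\la x,y\ra=\sum\epsilon_n\bar x_ny_n$ with
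$\epsilon_n={\rm sign}\,c_n$. Both signs occur infinitely often, so the
indices can be split into pairs $(j,l)$ with $\epsilon_j=1$,
$\epsilon_l=-1$. Put
\begin{equation}\label{norm}
\|x\|^2=\frac12\sum_{(j,l)}
\left(w_{jl}^{2}\,|x_j+x_l|^2+w_{jl}^{-2}\,|x_j-x_l|^2\right),
\qquad w_{jl}=e^{|j|+|l|}.
\end{equation}
This is a Hilbert-Krein norm, with $\eta$ exchanging the coordinates
$w_{jl}(x_j+x_l)$ and $w_{jl}^{-1}(x_j-x_l)$.

Let $x\in\cK$ lie in a null subrepresentation. Then so does
$x^{(m)}=(\bar a^*\bar a-\lambda)^mx$, and pairing with $v_n$ shows that
its coordinates are $n^mx_n$. Since $x$ and $x^{(1)}$ have finite norm,
both $|x_j+x_l|$ and $|jx_j+lx_l|$ are $O(e^{-|j|-|l|})$. Solving for
$x_j$ and $x_l$, with $|j-l|\geq1$, gives $x_n=O(e^{-|n|})$. Hence
$\varphi(s)=\sum\epsilon_n|x_n|^2e^{ins}$ is real analytic, and
$\varphi^{(m)}(0)=i^m\la x,x^{(m)}\ra=0$ for all $m\geq0$. So
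$\varphi=0$ and $x=0$, which proves ii).

\medskip
b) The hypotheses are preserved by $\cS$ and by gauge transformations. By
Proposition 1 we may thus assume that $\sigma$ is $\sigma_B^\pm$ or
$\sigma^{\gamma,+}$. The operators $a$, $a^*$ are $\tau$-continuous, so
condition i) and an integration by parts in eq.(\ref{four}) give
\begin{equation}\label{shift}
aP_k=P_{k-1}a,\qquad a^*P_k=P_{k+1}a^*,\qquad NP_k=(k-\mu)P_k .
\end{equation}
Therefore $E=\bigoplus_kP_kV\subset\cF$ is a representation spanned by
eigenfunctions of $N$, with eigenvalues in $\ZZ-\mu$.

A continuous functional annihilates the values of a weakly continuous
periodic function if and only if it annihilates its Fourier coefficients.
The values and the coefficients thus have the same closed span. We apply
this, in $\cK\oplus\cK$, to
\[
s\mapsto(U(s)f,\ aU(s)f)=(U(s)f,\ e^{is}U(s)af),\qquad f\in V,
\]
and likewise for $a^*$. The result is
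\begin{equation}\label{graph}
\begin{aligned}
{\rm graph}\,\bar a&=\overline{\rm span}\,
\{(\hat P_kf,\ \hat P_{k-1}af):\ f\in V,\ k\in\ZZ\},\\
{\rm graph}\,\bar a^*&=\overline{\rm span}\,
\{(\hat P_kf,\ \hat P_{k+1}a^*f):\ f\in V,\ k\in\ZZ\}.
\end{aligned}
\end{equation}
By compatibility, $P_kf\mapsto\hat P_kf$ defines a linear map $E\to\cK$,
injective on each $P_kV$. By eqs.(\ref{shift}), (\ref{graph}) it
intertwines $a,a^*$ with $\bar a,\bar a^*$. Its kernel is stable under
$N$, hence spanned by eigenvectors, hence zero. We identify $E$ with its
image. Then eq.(\ref{graph}) says that $E$ is a core for $\bar a$ and
$\bar a^*$. In particular $\cK\supset V$ is the completion of $E$.

By condition ii), Proposition 3 applies to $E$. Its eigenvalues lie in
$\theta+\ZZ$ for one $\theta\in(-1,0]$, and it is generated by primitive
vectors. From the list in Sect.~2, $E=V_B$ if $\sigma=\sigma_B^\pm$, and
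the form is then fixed up to a real factor by Proposition 2. If
$\sigma=\sigma^{\gamma,+}$, then $E$ is $W_\theta$ or an irreducible
direct summand of it. In the latter case we adjoin a complementary
summand as an orthogonal direct summand, with the norm of part a), giving
its generator a square of the same sign as that of the generator of $E$.
So we may take $E=W_\theta$.

By eq.(\ref{gram}), the form on $W_\theta$ is determined by the Gram
matrix $M$ of $F_\theta$, $G_\theta$. For $\theta\neq0$, $M$ is definite
by Proposition 3 and acts on the second factor of
$W_\theta=L_\theta\otimes\CC^2$. For $\theta=0$, $M$ is diagonal and
invertible, and acts by a scalar on each summand of
$W_0=L_0\oplus L_{-1}$. In both cases $M$ commutes with $\cA_H$, and it
becomes positive when the signs are absorbed in the normalizations of the
two summands.\eop

\section{The role of the Hilbert-Krein topology}

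Compatibility is a mild condition. The vectors $P_kf$ and $\hat P_kf$ are
limits of the same Riemann sums. So it holds whenever a sequence in $V$
which converges both in $\tau$ and weakly in $\cK$ cannot tend to zero in
only one of the two senses. It cannot, however, be omitted.

\begin{Proposition}
There is a regular holomorphic Krein representation, with positive form
and strongly continuous unitary $U(s)$, for which the conclusion of
Theorem 1 b) fails.
\end{Proposition}

\Pf Let $\cB$ be the Bargmann space, the completion of $V_B$ for
$(z^m,z^n)=n!\,\delta_{mn}$. For $\rho=1,2$ let $Y_\rho$ be the span of
the functions $z^ne^{\zeta z}$, with $n\geq0$ and $|\zeta|=\rho$. Each
$Y_\rho$ is stable under $z$, $\dz$ and rotations. It is dense in $\cB$,
because $(e^{\zeta z},g)=g(\bar\zeta)$ and an entire function which
vanishes on a circle is zero. Moreover $Y_1\cap Y_2=0$, by the linear
independence of the functions $z^ne^{\zeta z}$.

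Give $V=Y_1+Y_2\subset\cF$ the orthogonal sum of the two Bargmann
products, so that $\cK=\cB\oplus\cB$. Take $\sigma=\sigma_B^+$ and
$(U(s)f)(z)=f(e^{is}z)$. Condition i) holds with $\mu=0$, condition ii)
holds by positivity, and $U(s)$ is unitary and strongly continuous. Here
$\hat P_{-1}=0$, so by eq.(\ref{graph}), whose proof does not use
compatibility, $\ker\bar a$ contains the independent vectors
$\hat P_0e^{z}=(1,0)$ and $\hat P_0e^{2z}=(0,1)$.

On the other hand, let $W$ be any of the spaces $SV_B$, $SW_\theta$. By
eq.(\ref{ladder}), $a^*$ is onto in $L_\lambda$ for $\lambda\neq0$, and
its range has codimension one in $L_0$, which occurs at most once in $W$.
In a Krein completion of $W$, the kernel of the closure of $a$ is
orthogonal to $a^*W$, and so has dimension at most one. Hence no such
completion contains the representation $V$.\eop

In this example $P_0(e^z-e^{2z})=0$, whereas
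$\hat P_0(e^z-e^{2z})\neq0$. The multiplicity bound is what fails.
Indeed, suppose that compatibility is dropped, but that the differential
equation in condition i) also holds weakly in $\cK$. Then
eq.(\ref{graph}) and an integration by parts show that Proposition 3
applies directly to the dense space $\sum_k\hat P_kV$. So $V$ is still
contained in the completion of a direct sum of representations
$L_\lambda$, with unrestricted multiplicities.

The choice of $\kappa$ also matters in part a). The diagonal norm
$\sum|x_n|^2$, used in \cite{MMSV}, does not always satisfy condition
ii). For $(V_0,\sigma^{1,-})$ it gives $\cK=L^2({\bf R})$, with form
proportional to $\int\overline{f(x)}\,g(-x)\,dx$, and
$C_c^\infty(0,\infty)$ is a null subrepresentation in the domain of the
closures. This is the reason for the weights in eq.(\ref{norm}).

\end{document}
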